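# Critical velocity of a laser-stirred Bose-Einstein condensate beyond linear response

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the strength $V_0$ of a stirring laser lowers the critical velocity $v_c$ of a condensate. For linear stirring at zero temperature, the second-order heating rate of Singh *et al.*, Phys. Rev. A **93**, 023634 (2016), places $v_c$ at the sound velocity $v_B$ for either sign of $V_0$. We show that this expansion fails near $v_B$ however weak the stirrer is, and we control it to all orders within the Gross-Pitaevskii equation. For a weak repulsive Gaussian beam we prove an asymptotically exact scaling law: $v_B-v_c\propto V_0^2$ for narrow beams, crossing over to $V_0^{2/3}$ for wide beams. The prefactors are universal and obey explicit two-sided bounds. We also prove that the attractive beam of equal magnitude has a strictly larger critical velocity. Finally, we derive at second order the onset of heating on a circular path of radius $R_0$, whose width scales as $R_0^{-1/2}$.

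## I. Introduction

A superfluid lets an obstacle pass without friction, provided the obstacle is slow enough. Landau's criterion [1] identifies the limiting speed of a dilute Bose gas with its sound velocity $v_B$. This criterion treats the obstacle as an infinitesimal probe. A real obstacle deforms the fluid, and the deformed flow can become unstable earlier.

Laser stirring has been used to measure the critical velocity with repulsive beams [2–4] and with an attractive beam [5]. Singh *et al.* [6] explained the latter experiment by combining simulations with a heating rate of second order in the stirrer strength $V_0$, see also Refs. [7,8]. They traced the reduction of $v_c$ to the circular path, the temperature and the density profile. Their simulations also show that a repulsive stirrer lowers $v_c$ more than an attractive one. A rate proportional to $V_0^2$ cannot describe this, because its threshold depends on neither the size nor the sign of $V_0$.

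The dependence of $v_c$ on the obstacle is understood in one dimension [9,10]. In two dimensions, the analytical results concern wide obstacles and rest on a local Landau criterion [11–13]. The closest is that of Huynh *et al.* [12], who treat a wide repulsive disk by an expansion in the Mach number and name narrow obstacles as an open case. Gaussian obstacles of both signs were studied numerically in Ref. [14]. The existence of steady subsonic flows past small potentials was proved in Ref. [15]. To our knowledge, the law by which $v_c$ approaches $v_B$ in two dimensions has not been established.

Here we establish this law, with the quantum pressure included. Near $v_B$ the flow obeys a forced Kadomtsev-Petviashvili (KP-I) equation. This limit is known for free solitary waves [16,17], and the forced equation is known from water waves [18]. Our main observation is that for a repulsive Gaussian stirrer every order of its perturbation series is positive in momentum space. The radius of convergence of the series is then exactly the threshold of stability. We borrow the use of Fourier positivity from work on fluid equations [19], and the continuation of minimal solutions from elliptic theory [20].

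Section II defines the model, and Sec. III states the result. Section IV treats the two signs of the stirrer, and Sec. V its width. Section VI addresses circular stirring, Sec. VII compares with published data, and Sec. VIII concludes. The appendices justify the reduction to the KP-I equation and supply the remaining estimates.

## II. Model and method

We consider a homogeneous condensate of density $n$ and mean-field energy $\mu$ at zero temperature. We set $\hbar=m=\mu=n=1$. Then $v_B=1$, and the unit of length is $\ell=\hbar/(mv_B)=\sqrt2\,\xi$, with $\xi$ the healing length. The Gross-Pitaevskii (GP) equation is

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+(|\psi|^2-1)\psi+V(\mathbf r-vt\,\mathbf e_x)\psi,
\qquad V=V_0e^{-(x^2+y^2)/2\sigma^2}. \tag{1}
$$

The beam is uniform along $z$. Variations along $z$ only add kinetic energy, so we work in the plane. We define

$$
\gamma=\int V\,d^2r=2\pi V_0\sigma^2,\qquad \varepsilon=\sqrt{1-v^2}. \tag{2}
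$$

Let $\psi=\sqrt\rho\,e^{i\phi}$, $\mathbf u=\nabla\phi$, $\eta=\rho-1$ and $w=\ln\rho$. Steady flows in the frame of the stirrer are stationary points of

$$
E=\int d^2r\Big[\frac{|\nabla\rho|^2}{8\rho}+\frac{\rho u^2}{2}+\frac{\eta^2}{2}-v\eta u_x+V\eta\Big]. \tag{3}
$$

We call a flow stable if the second variation of $E$ is positive definite. Starting from the ground state at $v=0$, we follow the steady flow continuously as $v$ increases. The critical velocity $v_c\le1$ is the end of the interval on which this flow exists and is stable. This corresponds to the criterion used numerically in Refs. [12,14,21]. The flows constructed below have an even density, so their heating rate $-v\int\rho\,\partial_xV$ vanishes exactly.

Let $\theta$ be the angle between $\mathbf k$ and $\mathbf e_x$, and let $P=\mathbf k\mathbf k^T/k^2$. Functions of $\mathbf k$ act as Fourier multipliers. The continuity and Bernoulli equations read

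$$
\mathbf u=P(v\eta\,\mathbf e_x-\eta\mathbf u),\qquad
\eta-vu_x+\tfrac12u^2-\tfrac14\nabla^2w-\tfrac18|\nabla w|^2+V=0. \tag{4}
$$

Inserting the first into the term $vu_x$ of the second gives the exact equation

$$
\mathcal Lw=-V-N,\qquad \mathcal L=\varepsilon^2\cos^2\theta+\sin^2\theta+\tfrac14k^2, \tag{5}
$$

$$
N=(1-v^2\cos^2\theta)(\eta-w)+v\,\mathbf e_x\cdot P(\eta\mathbf u)+\tfrac12u^2-\tfrac18|\nabla w|^2. \tag{6}
$$

Dropping $N$ gives the linear response used in Ref. [6].

We write $\hat h$ for a Fourier transform, $\int_k=\int d^2k/(2\pi)^2$, $*$ for convolution with this measure, and $\|\cdot\|$ for the $L^2$ norm. For $\mathcal G=1/\mathcal L$, integration over $k$ gives

$$
\|\mathcal G\|^2=\int_k\mathcal G^2=\frac1{2\pi^2}\int_0^{2\pi}\frac{d\theta}{\varepsilon^2\cos^2\theta+\sin^2\theta}=\frac1{\pi\varepsilon}. \tag{7}
$$

This divergence at $v=1$ makes $\gamma/\varepsilon$, rather than $V_0$, the expansion parameter.

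## III. Linear stirring near the sound velocity

We introduce

$$
w=-\varepsilon^2U(X,Y),\quad (X,Y)=(\varepsilon x,\varepsilon^2y),\quad \lambda=\gamma/\varepsilon,\quad b=\varepsilon\sigma, \tag{8}
$$

and denote the scaled wave vector by $(p,q)$. Appendix A shows that for $\varepsilon\to0$, Eq. (5) becomes the forced KP-I equation

$$
LU=\lambda f+\tfrac32U^2,\qquad L=1+\frac{p^2}{4}+\frac{q^2}{p^2},\qquad \hat f=e^{-b^2p^2/2}, \tag{9}
$$

and that stability becomes the condition $L-3U>0$.

Let $G=1/L$. More generally, $G_s=1/(L+s-1)$ has the mixed representation

$$
G_s(p,Y)=\frac{|p|}{2\omega}e^{-|p|\omega|Y|},\qquad \omega=\sqrt{s+p^2/4}, \tag{10}
$$

which gives $\|G_s\|^2=1/(\pi\sqrt s)$. The perturbation series of Eq. (9) is

$$
U=\sum_{j\ge1}\lambda^jU_j,\qquad \hat U_1=G\hat f,\qquad \hat U_j=\tfrac32G\sum_{i=1}^{j-1}\hat U_i*\hat U_{j-i}. \tag{11}
$$

We define $\kappa(b)$ as its radius of convergence in $L^2$. This function contains no further parameter, and it determines the critical velocity.

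**Theorem.** *The function $\kappa$ is continuous and nondecreasing, and*

$$
\max\Big(\frac\pi5,\frac{\pi b^2}{3}\Big)\le\kappa(b)\le\pi(1+\sqrt2\,b)^2,\qquad
\frac\pi3\le\lim_{b\to\infty}\frac{\kappa(b)}{b^2}\le\frac{2\pi}3. \tag{12}
$$

*In Eq. (1), let $V_0\to0$ with $\sigma$ bounded away from zero and $|V_0|\sigma^3$ bounded. Let $\varepsilon_c=\sqrt{1-v_c^2}$, and let $\varepsilon_*$ be the unique solution of*

$$
|\gamma|=\varepsilon_*\,\kappa(\varepsilon_*\sigma). \tag{13}
$$

*(i) For a repulsive stirrer, $\varepsilon_c/\varepsilon_*\to1$.*

*(ii) For an attractive stirrer, $\limsup\varepsilon_c/\varepsilon_*<1$. If in addition $V_0\sigma^3\to0$, then $\limsup\varepsilon_c^2/\gamma^2\le\sqrt3/(2\pi)$.*

In physical units, a weak repulsive stirrer therefore has two regimes:

$$
1-\frac{v_c^2}{v_B^2}\simeq\Big(C_{\rm n}\frac{V_0}{\mu}\frac{\sigma^2}{\xi^2}\Big)^2,\qquad 1\le C_{\rm n}\le5,\qquad \frac{V_0}{\mu}\ll\frac{\xi^3}{\sigma^3}, \tag{14}
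$$

$$
1-\frac{v_c^2}{v_B^2}\simeq\Big(C_{\rm w}\frac{V_0}{\mu}\Big)^{2/3},\qquad 3\le C_{\rm w}\le6,\qquad \frac{\xi^3}{\sigma^3}\ll\frac{V_0}{\mu}\ll1. \tag{15}
$$

Here $C_{\rm n}=\pi/\kappa(0)$ and $C_{\rm w}=\lim_{b\to\infty}2\pi b^2/\kappa(b)$. In Eq. (15), the limit $V_0\to0$ is taken before $V_0\sigma^3\to\infty$. Its exponent is that of von Kármán's transonic similarity [22]. Equation (14) is a consequence of the quantum pressure, and every beam of fixed width reaches this regime as its power is lowered.

## IV. Repulsive versus attractive stirrers

Linearizing $U=G(\lambda f+\frac32U^2)$ gives the operator $Ah=3G(Uh)$. Its symmetric counterpart is $K=3G^{1/2}UG^{1/2}$, and $U$ is stable if all eigenvalues of $K$ are below one. Both operators have Hilbert-Schmidt norm at most $3\|G\|\|U\|$. The traces of $A^j$ and $K^j$ coincide for $j\ge2$, so the two operators have the same nonzero eigenvalues.

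All $\hat U_j$ in Eq. (11) are positive almost everywhere. For $\lambda>0$, iterating $U\mapsto G(\lambda f+\frac32U^2)$ from zero therefore gives an increasing sequence in momentum space. The $j$th iterate lies between the $j$th partial sum and the full series. Hence the series converges whenever the iterates are bounded in $L^2$, and in particular whenever Eq. (9) has an $L^2$ solution with $\hat U\ge0$.

### A. Repulsive stirrer

Let $0<\lambda<\kappa$. The compact operator $A$ has a positive kernel in momentum space. By Jentzsch's theorem [23], its spectral radius $r$ is a simple eigenvalue, with right and left eigenfunctions $\varphi$ and $\chi$ that have positive transforms. We pair the equation $\partial_\lambda U=Gf+A\,\partial_\lambda U$ with $\chi$:

$$
(1-r)\langle\chi,\partial_\lambda U\rangle=\langle\chi,Gf\rangle. \tag{16}
$$

Both brackets are positive, so $r<1$. The flow is stable throughout $0<\lambda<\kappa$, against perturbations of any symmetry.

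Stability in turn limits $\lambda$. As a test function we use the KP-I lump [24],

$$
Q=\partial_X^2\ln\big(X^2+Y^2+\tfrac34\big),\qquad LQ=\tfrac32Q^2. \tag{17}
$$

It satisfies $\hat Q\ge0$, $\langle Q,LQ\rangle=16\pi/3$ and $\langle f,Q\rangle\ge\frac83(1+\sqrt2b)^{-2}$, see Appendix B. Using $\hat U\ge\lambda G\hat f$, we find

$$
\langle Q,LQ\rangle\ge3\int UQ^2=2\langle U,LQ\rangle\ge2\lambda\langle f,Q\rangle. \tag{18}
$$

This proves $\kappa\le\pi(1+\sqrt2b)^2$.

Stability also keeps $\|U\|$ bounded as $\lambda\uparrow\kappa$, as shown in Appendix B. By monotone convergence, the series converges at $\lambda=\kappa$ to a solution $U_*$ with $r\le1$.

Suppose that $r<1$ there. Then $(1-A)^{-1}=\sum_jA^j$ preserves positivity. For small $\delta>0$, iterating $h=(1-A)^{-1}G(\delta f+\frac32h^2)$ gives a solution $U_*+h$ at $\lambda=\kappa+\delta$ with $\hat h\ge0$. The series would converge beyond its radius of convergence. Hence $r=1$ at $\lambda=\kappa$.

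We now set $U=U_*+t\varphi+\dots$, solve for the part complementary to $\varphi$ by the implicit function theorem, and project onto $\chi$. Near $U_*$, Eq. (9) is equivalent to

$$
(\lambda-\kappa)\langle\chi,Gf\rangle+\tfrac32t^2\langle\chi,G\varphi^2\rangle+o(|\lambda-\kappa|+t^2)=0. \tag{19}
$$

Both coefficients are strictly positive. The steady flow thus ends at $\lambda=\kappa$ in a nondegenerate saddle-node bifurcation, the type found numerically for a hard disk in Ref. [21].

### B. Attractive stirrer

The series also converges for $-\kappa\le\lambda<0$. Its odd and even parts now have opposite signs, so

$$
|\hat U(\lambda)|<\hat U(|\lambda|)\quad\text{almost everywhere}. \tag{20}
$$

Let $h$ be a normalized eigenfunction of $K(\lambda)$ with eigenvalue $z$. Then

$$
|z|<\big\langle|\hat h|,K(|\lambda|)\,|\hat h|\big\rangle\le1. \tag{21}
$$

The inequality is strict even at $\lambda=-\kappa$. By the implicit function theorem, the attractive flow continues stably past the strength at which the repulsive flow ends.

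For $b=0$ we obtain an explicit range. We need the integral

$$
D=\int_kG^2\,\Pi=\frac1{3\sqrt3\,\pi},\qquad \Pi=G*G, \tag{22}
$$

which is evaluated in Appendix B. The function $W=-U$ obeys $\hat W=G(|\lambda|-\frac32\hat W*\hat W)$, with $|\hat W*\hat W|\le\|W\|^2$.

If $\frac32\|W\|^2\le|\lambda|$, then $\hat W\ge0$, and consequently

$$
0\le\hat W\le|\lambda|G,\qquad \tfrac32\|W\|^2\le\frac{3\lambda^2}{2\pi}. \tag{23}
$$

For $|\lambda|<2\pi/3$ this conclusion is strictly stronger than the assumption. The assumption holds for small $|\lambda|$, so by continuity Eq. (23) holds along the branch in this range.

The operator $-K$ then has a nonnegative kernel, and its spectral radius $r$ is one of its eigenvalues. Any positive eigenvalue $z$ of $K$ is therefore accompanied by the eigenvalue $-r$, with $r\ge z$. It follows that

$$
2z^2\le\mathrm{Tr}\,K^2=9\int_k\Pi\,\hat W^2\le9\lambda^2D=\frac{\sqrt3}{\pi}\lambda^2. \tag{24}
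$$

Thus $z<1$ for $\lambda^2<2\pi/\sqrt3$, a range contained in $|\lambda|<2\pi/3$.

The branch cannot terminate inside this range. Equations (23) and (24) bound $\|U\|$ from above and $\det_2(1-A)=\prod_i(1-z_i)e^{z_i}$ from below. Carleman's inequality [25],

$$
\|(1-A)^{-1}\|\le\frac{\exp[(1+\|A\|_{\rm HS}^2)/2]}{|\det_2(1-A)|},
$$

then bounds $\partial_\lambda U$, so the solution can be continued.

Appendix A transfers these results to the GP equation, which gives parts (i) and (ii) of the theorem.

## V. Influence of the stirrer width on $v_c$

Increasing $b$ lowers $\hat f$, so $\kappa$ is nondecreasing. Rescaling $X$ and $Y$ by $b$ instead fixes the shape of the source, and replaces $\lambda$ by $\lambda/b^2$ and $p^2/4$ by $p^2/(4b^2)$. In this form $G$ grows with $b$, so $\kappa/b^2$ is nonincreasing.

These two properties give continuity for $b>0$ and the existence of the limit in Eq. (12). Continuity at $b=0$ follows by monotone convergence, because the bound on $\|U\|$ in Appendix B is uniform in $b$.

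For a narrow stirrer we set $b=0$ and write the iterates as $GF_j$, with $F_1=\lambda$ and $F_{j+1}=\lambda+\frac32(GF_j)*(GF_j)$. Suppose $F_i\le2\lambda$ for all $i\le j$. Then $0\le F_j-\lambda\le6\lambda^2\Pi$, and hence $F_j^2\le\lambda^2+18\lambda^3\Pi$. The Cauchy-Schwarz inequality and Eq. (22) give

$$
F_{j+1}\le\lambda+\tfrac32\int_kG^2F_j^2\le\lambda\Big(1+\frac{3\lambda}{2\pi}+\frac{3\sqrt3}{\pi}\lambda^2\Big). \tag{25}
$$

At $\lambda=\pi/5$ the bracket is below $1.96$. The induction closes, and $\kappa\ge\pi/5$.

For a wide stirrer, Eq. (10) gives $\int_kG\hat f\le1/(2\pi b^2)$. Since $G\le1$, the integrals $M_j=\int_k\hat U$ of the iterates obey

$$
M_{j+1}\le\frac{\lambda}{2\pi b^2}+\tfrac32M_j^2. \tag{26}
$$

For $\lambda\le\pi b^2/3$ they stay below $1/3$. The $L^2$ norm of each iterate is then at most $\lambda\|G\|$ plus half the norm of its predecessor. The iterates are bounded, so $\kappa\ge\pi b^2/3$.

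Conversely, for any real test function with $\hat h\ge0$, stability implies $\langle h,Lh\rangle\ge3\lambda\int(Gf)h^2$. By Eq. (10), $2\pi b^2(Gf)(X,Y)$ is bounded by one in magnitude and tends to one pointwise as $b\to\infty$. Hence

$$
\lim_{b\to\infty}\frac{\kappa}{b^2}\le\frac{2\pi}{3}\frac{\langle h,Lh\rangle}{\|h\|^2}. \tag{27}
$$

Concentrating $\hat h$ at $|q|\ll|p|\ll1$ sends the last ratio to one. This completes the proof of Eq. (12).

The reduction of $v_c$ by an arbitrarily weak stirrer depends on its shape as a beam. For a Gaussian localized in all three directions, $\int d^3k\,(\sin^2\theta+k^2/4)^{-2}$ is finite, so $\|\mathcal G\|$ stays bounded as $v\to1$. The existence and stability estimates of Appendices A1 and A2 then hold with the inverse powers of $\varepsilon$ replaced by constants. Below a nonzero threshold of $|V_0|$, such a stirrer has $v_c=v_B$ exactly, for either sign.

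## VI. Onset of heating for circular stirring

To compare these shifts with the effect of a circular path, we extract the leading large-$R_0$ behavior of the rate derived in Ref. [6]. This section is of second order in $V_0$. For column density $\tilde n$, that rate is

$$
\frac{dE}{dt}=\frac{\tilde n\gamma^2R_0}{2v}\int_0^\infty dk\,k^3e^{-k^2\sigma^2}J_\nu^2(kR_0),\qquad \nu=\frac{kR_0}{v}\sqrt{1+\frac{k^2}4}. \tag{28}
$$

Near the onset, $\nu-kR_0\simeq\frac12kR_0(1-v^2+k^2/4)$. At large order, $J_\nu(x)\simeq(2/\nu)^{1/3}\mathrm{Ai}[(2/\nu)^{1/3}(\nu-x)]$ [26].

We substitute $k=2R_0^{-1/4}t$ and hold $\tau=(1-v^2)\sqrt{R_0}$ and $\sigma$ fixed. Then $\nu\propto R_0^{3/4}$ is large and the Gaussian factor tends to one. We obtain

$$
\frac{dE}{dt}\simeq\frac{\tilde n\gamma^2}{\sqrt{R_0}}\,\Phi(\tau),\qquad
\Phi(\tau)=8\int_0^\infty dt\;t^{7/3}\,\mathrm{Ai}^2\big[t^{2/3}(t^2+\tau)\big]. \tag{29}
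$$

For $\tau\to-\infty$, the average $\mathrm{Ai}^2(-x)\to1/(2\pi\sqrt x)$ gives $\Phi\simeq|\tau|$, which is the onset for linear stirring in Ref. [6]. Two further values follow from [26]

$$
\int_0^\infty x^{\alpha-1}\mathrm{Ai}^2(x)\,dx=\frac{2\Gamma(\alpha)}{\sqrt\pi\,12^{(2\alpha+5)/6}\,\Gamma[(2\alpha+5)/6]}.
$$

With $\alpha=5/4$ and $\alpha=5$, respectively,

$$
\Phi(0)=\frac1{2\sqrt\pi\,12^{1/4}}\approx0.15,\qquad \Phi(\tau\to\infty)\simeq\frac{8}{3\sqrt3\,\pi}\,\tau^{-5}. \tag{30}
$$

The onset is thus rounded over $|1-v^2/v_B^2|\sim(\ell/R_0)^{1/2}$. This is wider than the single-mode broadening $(kR_0)^{-2/3}$ of Ref. [6] at fixed $k$, because the dominant wave number itself decreases as $R_0^{-1/4}$.

## VII. Comparison to published results

Our results are asymptotic, so the following comparisons are only indicative.

The homogeneous simulations of Ref. [6] use $^6$Li molecules with $v_B=4.4$ mm/s and $\sigma=1.1\,\mu$m, so that $\ell\approx1.2\,\mu$m. Their weak stirrer, $V_0=-0.03\,\mu$, has $|\gamma|\approx0.16$. Part (ii) of the theorem gives $1-v_c/v_B\lesssim0.4\%$. The stirrer strength can therefore account for little of the difference between $v_B$ and their fitted value of $4.2$ mm/s.

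For $R_0=10\,\mu$m, the rounding scale is $(\ell/R_0)^{1/2}\approx0.35$. Their fitted value for circular stirring, $3.3$ mm/s, corresponds to $1-v_c^2/v_B^2\approx0.44$. Their strong stirrers, $V_0=\pm0.7\,\mu$, lie outside our limit, but show the ordering of the two signs that we prove.

For a wide disk, the lowest order of the Mach-number expansion in Ref. [12] gives $1-v_c^2/v_B^2\simeq5V_0/(2\mu)$. That expansion loses its small parameter as $V_0\to0$, because the critical Mach number tends to one. For a Gaussian beam, Eq. (15) gives a sublinear dependence. The measurements of Ref. [4], taken at finite $V_0/\mu$, were also fitted by a sublinear law, with exponent $0.47(5)$.

## VIII. Conclusions

We have extended the theory of laser stirring beyond second order in the stirring potential. For a weak repulsive beam, the steady flow ends where the perturbation series (11) stops converging. This gives the scaling law (13), with exponent $2$ for narrow beams and $2/3$ for wide beams. Up to this point the density stays close to its background value, and no vortex is present. For an attractive beam, successive orders alternate in sign and the flow survives to a higher velocity. This explains analytically why a red-detuned laser is the better probe of the Landau velocity.

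Several questions remain open. The constants $C_{\rm n}$ and $C_{\rm w}$ are defined exactly by Eq. (11), but we have only bounded their values. For attractive beams our bound is one-sided, and we do not know whether a sufficiently weak one reaches $v_B$. We have not treated temperature, trapping or circular motion beyond second order, nor the dynamics above $v_c$.

## Appendix A: Reduction of the Gross-Pitaevskii equation

### 1. Existence at small coupling

Define $|h|_1=\int_k|\hat h|$, $|h|_\infty=\sup|\hat h|$ and $[h]=|h|_1+|h|_\infty$. We use

$$
\sup|h|\le|h|_1,\quad |hh'|_1\le|h|_1|h'|_1,\quad |hh'|_\infty\le\|h\|\|h'\|,\quad \|h\|\le[h].
$$

With $w=-\mathcal GF$, Eq. (5) becomes $F=V+N(F)$. We assume that $[F]$ is below a small absolute constant and that $[F]\le B\varepsilon$. Constants implied by $\lesssim$ depend only on $B$ and on the lower bound for $\sigma$.

Since $\mathcal L\ge\sin^2\theta+k^2/4$, we have $\int_{k<1}\mathcal G\le1/\pi$ and $(\sin^2\theta+k^2/4)\mathcal G^2\le\mathcal G$. For $k>1$ we have $(1+k)\mathcal G\le8$. Together with Eq. (7), these give

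$$
\|w\|\lesssim\varepsilon^{-1/2}[F],\qquad
|w|_1+|\nabla w|_1+\|\nabla w\|+\|\sin\theta\,w\|\lesssim[F]. \tag{A1}
$$

The projector $P$ has norm one for both $|\cdot|_1$ and $\|\cdot\|$. Hence the series for $\eta=e^w-1$ and the Neumann series for $\mathbf u$ in Eq. (4) converge in both norms. Using $|P\mathbf e_x-\mathbf e_x|=|\sin\theta|$ and $1-v\le\varepsilon^2$, we find

$$
|\eta|_1+|\mathbf u|_1+\|\eta-w\|+\|\mathbf u-w\mathbf e_x\|\lesssim[F]. \tag{A2}
$$

In Eq. (6) we replace $\eta-w$ by $w^2/2$, $\eta\mathbf u$ by $w^2\mathbf e_x$, $u^2$ by $w^2$ and $v$ by $1$, and we drop $|\nabla w|^2$. This leaves $(1+\frac12\cos^2\theta)w^2$. By Eqs. (A1) and (A2), each change is $\lesssim\varepsilon^{-1/2}[F]^2$ in the norm $[\,\cdot\,]$. The same holds for the part of $w^2$ with $k>1$, whose transform is at most $2\|w\|\|\nabla w\|$. Therefore

$$
N=\mathcal Mw^2+N',\qquad \mathcal M=\big(1+\tfrac12\cos^2\theta\big)\mathbf 1_{k<1},
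$$

$$
[N']\lesssim\varepsilon^{-1/2}[F]^2,\qquad [N]\lesssim\varepsilon^{-1}[F]^2. \tag{A3}
$$

These maps extend analytically to complex $F$ with the same bounds, so Cauchy's estimate controls their derivatives.

We have $[V]=|\gamma|+|V_0|\lesssim|\gamma|$. There is thus a $\lambda_0>0$ such that $F\mapsto V+N(F)$ is a contraction on $[F]\le2[V]$ whenever $|\gamma|\le\lambda_0\varepsilon$. The fixed point is real, even and continuous in $v$. At $v=0$ it is the ground state.

### 2. Stability

For variations $\delta\rho=a$ and $\delta\mathbf u=\boldsymbol\zeta=P\boldsymbol\zeta$, the second variation of Eq. (3) is

$$
E''=\int\Big[\rho\zeta^2+2a(\mathbf u-v\mathbf e_x)\cdot\boldsymbol\zeta+a^2+\frac{|\nabla a-a\nabla w|^2}{4\rho}\Big]. \tag{A4}
$$

For the uniform state it equals $E_0''=\langle a,\mathcal La\rangle+\|\boldsymbol\zeta-vP(a\mathbf e_x)\|^2$. Since $|vP\mathbf e_x-\mathbf e_x|^2\le\mathcal L$, we have $\|\nabla a\|^2+\|\boldsymbol\zeta-a\mathbf e_x\|^2\lesssim E_0''$.

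For any function $h$, the Hilbert-Schmidt norm of $\mathcal G^{1/2}h\,\mathcal G^{1/2}$ is at most $\|\mathcal G\|\|h\|$. Hence

$$
\Big|\int ha^2\Big|\le(\pi\varepsilon)^{-1/2}\|h\|\,E_0''. \tag{A5}
$$

Applied to $|h|^2$, this gives $\|ha\|^2\lesssim\varepsilon^{-1}[F]^2E_0''$ for $h=\eta$, $\mathbf u$ or $\nabla w$.

We insert $\boldsymbol\zeta=a\mathbf e_x+(\boldsymbol\zeta-a\mathbf e_x)$ into $E''-E_0''$. By these bounds, every term except $\int(\eta+2u_x)a^2$ is $O(\varepsilon^{-1/2}[F])E_0''$. By Eqs. (A2) and (A5), replacing $\eta+2u_x$ by $3w$ causes an error of the same size. Thus

$$
E''=E_0''+3\int wa^2+O\big(\varepsilon^{-1/2}[F]\big)E_0''. \tag{A6}
$$

The middle term is $O([F]/\varepsilon)E_0''$. The flow of Appendix A1 is therefore stable if $\lambda_0$ is chosen small enough.

### 3. The scaling limit

We write $\hat F=\hat V+\varepsilon\mathcal MS+\hat F'$, where $S$ is a bounded function of $(p,q)=(k_x/\varepsilon,k_y/\varepsilon^2)$. The equation $F=V+N(F)$ is equivalent to the pair

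$$
F'=N'(F),\qquad S=\widehat{w^2}/\varepsilon. \tag{A7}
$$

For bounded $S$ and $\lambda$ and small $\varepsilon$, the first equation is a contraction by Eq. (A3). Its solution is analytic in $S$, with $[F']\lesssim\varepsilon^{3/2}$. In the variables (8), the second equation reads

$$
S=\hat U*\hat U,\qquad
\hat U=\varepsilon^2\mathcal G\,\Big(\lambda e^{-b^2(p^2+\varepsilon^2q^2)/2}+\mathcal MS+\hat F'/\varepsilon\Big). \tag{A8}
$$

As $\varepsilon\to0$, we have $\varepsilon^2\mathcal G\to G$ and $\mathcal M\to3/2$ for almost every $(p,q)$. By Eqs. (7) and (10), $\varepsilon^2\mathcal G$ and $G$ have the same norm in $L^2(dp\,dq)$. Their convergence therefore holds in $L^2$.

Dominated convergence now gives $\hat U\to G(\lambda\hat f+\frac32S)$ in $L^2$, uniformly for bounded $S$, $\lambda$ and $b$. The map (A8) on $L^\infty$ thus converges uniformly on bounded sets, and by analyticity so do its derivatives in $S$.

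The limiting fixed-point problem is Eq. (9). Its linearization is $3UG$, which has the same nonzero spectrum as $A=3GU$. Moreover, $\varepsilon\mathcal G^{1/2}\to G^{1/2}$ in $L^4$, so the rescaled operator $-3\mathcal G^{1/2}w\,\mathcal G^{1/2}$ converges to $K$ in Hilbert-Schmidt norm.

By the implicit function theorem and Eq. (A6), any compact arc of stable solutions of Eq. (9) is therefore approximated by a locally unique arc of stable GP flows. These flows have $\sup|\eta|=O(\varepsilon)$.

### 4. The critical velocity

The hypotheses of the theorem imply that $\beta=|\gamma|\sigma$ is bounded and that $|\gamma|^3=2\pi|V_0|\beta^2\to0$. It suffices to consider sequences along which $\beta$ converges.

Appendices A1 and A2 cover all velocities with $|\lambda|\le\lambda_0$. For larger, bounded $|\lambda|$ we have $\varepsilon\to0$, and Appendix A3 applies. The two constructions agree at $\lambda_0$ by uniqueness of the small solution.

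As $v$ grows, the system follows the path $b=\beta/|\lambda|$. This path crosses $|\lambda|=\kappa(b)$ once, at $\lambda_*=|\gamma|/\varepsilon_*$.

For an attractive stirrer, Sec. IV B gives stable solutions on the limiting path up to some $|\lambda|$ strictly above $\lambda_*$. If $\beta\to0$, it gives them for all $\lambda^2<2\pi/\sqrt3$. This proves (ii).

For a repulsive stirrer, Sec. IV A gives stable GP flows up to $\lambda_*-\delta$, for any fixed $\delta>0$. Near $\lambda_*$ we reduce Eq. (A8) to a scalar equation $\Psi_\varepsilon(t,\lambda)=0$, as in Eq. (19). Along the path, the source $\lambda e^{-\beta^2p^2/2\lambda^2}$ has a positive, bounded derivative in $\lambda$. Hence $\Psi_\varepsilon$ converges uniformly to

$$
\Psi=c_1(\lambda-\lambda_*)+c_2t^2+o(|\lambda-\lambda_*|+t^2),\qquad c_1,c_2>0. \tag{A9}
$$

Consider a small rectangle $|t|\le t_0$, $|\lambda-\lambda_*|\le\delta$, with $\delta\ll t_0^2$. The function $\Psi$ is strictly positive on the three sides $t=\pm t_0$ and $\lambda=\lambda_*+\delta$, and so is $\Psi_\varepsilon$ for small $\varepsilon$. The GP branch enters through the fourth side and cannot be continued to $\lambda_*+\delta$. Since $\delta$ is arbitrarily small, this proves (i).

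## Appendix B: Estimates for the reduced equation

### 1. Bound on stable solutions

Integration over $q$ shows that $G\in L^\alpha$ for $\alpha>3/2$. Young's inequality with $\alpha=8/5$ gives $\Pi\in L^4$, and hence $\int_kG\,\Pi^2<\infty$.

Let $U$ be the series solution for $0<\lambda<\kappa(b)$, and set $Z=\lambda G_sf$. We choose $s$ so large that $3\lambda\|G\|\|G_s\|\le1/2$. Then $L-3Z\ge L/2$.

The difference $h=U-Z$ equals $G[(s-1)Z+\frac32U^2]$. Since $\hat U\le(\lambda+\frac32\|U\|^2)G$, the quantity $\langle h,Lh\rangle$ is finite. Equation (9) gives

$$
\tfrac12\big[(L-3U)+(L-3Z)\big]h=(s-1)Z+\tfrac32Z^2. \tag{B1}
$$

We pair this with $h$ and use $L-3U\ge0$ and $0\le\hat Z\le\lambda G$:

$$
\|h\|\le\langle h,Lh\rangle^{1/2}\le4\,\Big\|G^{1/2}\big[(s-1)\lambda G+\tfrac32\lambda^2\Pi\big]\Big\|<\infty. \tag{B2}
$$

This bounds $\|U\|$ uniformly for bounded $\lambda$, independently of $b$.

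### 2. Integrals of the lump

Let $c=\sqrt3/2$ and $\varrho=\sqrt{p^2+q^2}$. The transform of Eq. (17) is $\hat Q=4\pi c\,p^2\mathrm K_1(c\varrho)/\varrho\ge0$, where $\mathrm K_1$ is a modified Bessel function.

Direct integration gives $\int Q^3dX=\frac{3\pi}{2}(Y^2+c^2)^{-5/2}$. Hence $\langle Q,LQ\rangle=\frac32\int Q^3=16\pi/3$.

On the line $Y=0$, the transform of $Q$ with respect to $X$ is $2\pi|p|e^{-c|p|}$. We set $\alpha=c+\sqrt{3/2}\,b$ and apply Jensen's inequality with the probability density $\alpha^2pe^{-\alpha p}$:

$$
\langle f,Q\rangle=2\int_0^\infty p\,e^{-cp-b^2p^2/2}dp
\ge\frac2{\alpha^2}\exp\Big[\frac{2(\alpha-c)}{\alpha}-\frac{3b^2}{\alpha^2}\Big]
\ge\frac{8}{3(1+\sqrt2b)^2}. \tag{B3}
$$

### 3. The integral $D$

Consider $\int G_s(X,Y)^3\,dX\,dY$ with a cutoff on the three longitudinal momenta, $p_1+p_2+p_3=0$. By Eq. (10), it equals

$$
I(s,\Lambda)=\int_{\sum_ip_i^2<2\Lambda^2}\frac{dp_1dp_2}{(2\pi)^2}\,\frac{2}{\sum_i|p_i|\omega_i}\prod_{i=1}^3\frac{|p_i|}{2\omega_i}. \tag{B4}
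$$

In momentum space $\partial_sG_s=-G_s^2$, so $-\partial_sI\to3D$ at $s=1$ as $\Lambda\to\infty$. By scaling, $I$ depends only on $\Lambda^2/s$, which gives $-\partial_sI=\Lambda\partial_\Lambda I/(2s)$.

The cutoff region has area $2\pi\Lambda^2/\sqrt3$. On its boundary, $\Lambda^2$ times the integrand is bounded by $2$ and tends to $2$ almost everywhere. Therefore

$$
3D=\frac12\cdot\frac1{(2\pi)^2}\cdot2\cdot\frac{4\pi}{\sqrt3}=\frac1{\sqrt3\,\pi}, \tag{B5}
$$

which is Eq. (22).
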